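\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Automorphisms of the GIT compactifications of $G/H$]
{On the automorphisms of the GIT compactifications of $G/H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

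\begin{abstract}
Let $G$ be a simple complex group of adjoint type and rank at least two, and let $H\subsetneq G$ be a reductive subgroup. Every geometric invariant theoretic quotient $Y$ of the wonderful compactification $\overline G$ by $H$, for a polarization with stable points, compactifies $G/H$. We prove that $\Aut^0(Y)=G\times (N_G(H)/H)^0$, except in six explicit cases of rank one, in which $Y$ is a flag variety. We also describe the full automorphism group and the isomorphisms between these quotients. When $H$ is a maximal torus, we compute the automorphism group and the Picard group for every untwisted polarization, generic or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple complex algebraic group of adjoint type and rank $n\geq 2$, and let $\overline G$ be its wonderful compactification, introduced by De Concini and Procesi \cite{DP}. A reductive subgroup $H\subsetneq G$, connected or not, acts on $\overline G$ from the right. Take an $H$--linearized ample line bundle $\cL$ on $\overline G$ that has a stable point. Then
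$$Y\,=\,\overline G^{ss}_H(\cL)\git H$$
is a normal projective $G$--variety with open orbit $G/H$. In general it is neither smooth nor spherical.

Biswas, Kannan and Nagaraj considered the case where $G={\rm PSL}(n+1,\C)$ with $n\geq 3$, and $H$ is a maximal torus $T$. They chose $\cL$ so that $T$ acts freely on the semistable locus and the unstable locus has codimension at least three. For this choice they proved that $\Aut^0(Y)=G$ and $\Pic(Y)\simeq\mathbb Z^{2n}$ \cite[Theorem 4.1]{BKN}. For symmetric and for spherical $H$, the quotients had been studied by Kannan \cite{Ka} and Ressayre \cite{Re}. Vector fields on regular varieties were studied by Bien and Brion \cite{BB}, and the connected automorphism groups of wonderful varieties were determined by Brion \cite{Br} and Pezzini \cite{Pe}. The last three works concern smooth spherical varieties.

Our main result (Theorem \ref{thm1}) determines $\Aut^0(Y)$ for all $G$, $H$ and $\cL$ as above. Exactly one of the following holds:
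\begin{itemize}
\item $\Aut^0(Y)=G\times (N_G(H)/H)^0$;
\item $G/H$ is one of the spaces of rank one listed in \eqref{table}, and $Y$ is a flag variety of a larger group.
\end{itemize}
From this we obtain the full group $\Aut(Y)$, and we show that in the first case $Y$ determines the pair $(G,H)$ when $H\neq 1$ (Theorem \ref{thm2}).

For $H=T$ and the polarization given by any regular dominant weight $\chi$, the answers can be read off from a hyperplane arrangement (Theorem \ref{thm3}):
\begin{itemize}
\item $\Aut(Y)=(G\times W)\rtimes\Out(G)_\chi$, where $W$ is the Weyl group and $\Out(G)_\chi$ is the group of diagram automorphisms that preserve the face of the arrangement containing $\chi$;
\item $\Pic(Y)$ is free, its rank being $2n$ if this face is open, and the dimension of the face otherwise.
\end{itemize}
In particular, the automorphism group of each variety in \cite[Theorem 4.1]{BKN} is ${\rm PSL}(n+1,\C)\times S_{n+1}$.

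The method of \cite{BKN} is to lift vector fields from $Y$ to $\overline G$, which needs a small unstable locus. For general $H$ whole divisors can be unstable, so we work on the boundary of $Y$ instead. Each boundary component fibers over a flag variety of $G$, and the weights of a one-parameter subgroup along a fiber reduce the problem to Demazure's theorem on flag varieties. Quotients with irreducible boundary need a separate treatment, and we classify them by a Lefschetz argument.

\section{Preliminaries and notation}

Fix a maximal torus $T$ of $G$ and opposite Borel subgroups $B,B^-\supset T$, with unipotent radicals $U,U^-$. Let $\alpha_1,\ldots,\alpha_n$ be the simple roots, $\theta$ the highest root, and $\lambda_1,\ldots,\lambda_n$ the one-parameter subgroups of $T$ with $\langle\alpha_i,\lambda_j\rangle=\delta_{ij}$. Let $L_i$ be the centralizer of $\lambda_i$, and let $P_i\supset B^-$ and $Q_i\supset B$ be the maximal parabolic subgroups with Levi subgroup $L_i$. We write $\fg,\fh$ for the Lie algebras of $G,H$. Groups act on functions by $(g\cdot f)(x)=f(g^{-1}x)$. Since $G$ is simple,
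\begin{equation}\label{pos}
\langle\nu,\lambda_i\rangle>0\quad\text{for every dominant weight $\nu\neq0$ and every $i$.}
\end{equation}

Put $X=\overline G$. We use the following facts; see \cite{DP} and \cite[Section 6.1]{BK}.

\begin{itemize}
\item[(W1)] Embed $T$ in $\C^n$ by $z_i=\alpha_i(t)$. The product map $U\times T\times U^-\to G$ extends to an open embedding $U\times\C^n\times U^-\to X$. The components of $X\setminus G$ are the closures $D_i$ of the loci $z_i=0$.

\item[(W2)] There is an equivariant fibration
$$(p_i,q_i)\,:\,D_i\longrightarrow G/P_i\times Q_i\backslash G,$$
given in this chart by $(u,z,u')\mapsto(uP_i,Q_iu')$. Its fiber over the base point is the wonderful compactification of the adjoint group $L_i^{\rm ad}$, and the radicals of $P_i$ and $Q_i$ act trivially on this fiber. The open orbit $O_i\subset D_i$ is the subbundle with fiber $L_i^{\rm ad}$. The closed orbit is $Z=\bigcap_iD_i=G/B^-\times B\backslash G$, and it contains all the fixed points of $U\times1$.

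\item[(W3)] Let $V$ be the simple module of the universal cover of $G$ with highest weight $\chi$. The map $G\to{\rm PGL}(V)$ extends to a morphism $\rho_V:X\to\PP({\rm End}\,V)$. The line bundles $\cL_\chi=\rho_V^*\cO(1)$ identify $\Pic(X)$ with the weight lattice. The ample classes correspond to the regular dominant weights, and the $D_j$ to the simple roots in some order.

\item[(W4)] If $V$ is the space of sections of an ample line bundle on $Q_i\backslash G$, then $G/P_i\subset\PP(V)$ and $Q_i\backslash G\subset\PP(V^*)$, and $\rho_V(x)=p_i(x)\otimes q_i(x)$ for all $x\in D_i$.
\end{itemize}

Let $H\subsetneq G$ be reductive, acting on $X$ as $1\times H$. After passing to a power, an $H$--linearized ample line bundle $\cL$ is some $\cL_\chi$, with its natural linearization twisted by a character of $H$. We call $\cL$ \emph{untwisted} if this character is trivial. Let $X^{ss}$ and $X^s$ be the semistable and the stable locus \cite{MFK}, and let
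$$\pi\,:\,X^{ss}\longrightarrow Y=X^{ss}\git H$$
be the quotient map. We always assume that $X^s\neq\emptyset$. For untwisted $\cL$ this is automatic: by \eqref{pos} and (W3), a power of $\cL$ has an invariant section whose zero set is $X\setminus G$.

The open set $X^s$ is preserved by $G\times1$, so it contains $G$. Thus $G/H$ is open in $Y$ and $\pi^{-1}(G/H)=G$. As $G/H$ is affine of positive dimension, the boundary $\partial Y=Y\setminus(G/H)$ is nonempty of pure codimension one. Each of its irreducible components is $\pi(D_i\cap X^{ss})$ for some $i$.

The group $N_G(H)^0$ fixes every character of $H$, so it preserves $X^{ss}$. Since $G$ is simple with trivial center, we get an inclusion
\begin{equation}\label{incl}
G\times(N_G(H)/H)^0\,\subset\,\Aut^0(Y).
\end{equation}
The Lie algebra $\fa$ of $\Aut^0(Y)$ is the space of vector fields on $Y$, that is, of derivations of $\cO_Y$ \cite{MO}. The $G$--invariant vector fields on $G/H$ form the Lie algebra $(\fg/\fh)^H$ of $N_G(H)/H$. Hence $\fa^G=(\fg/\fh)^H$, and \eqref{incl} is an equality if and only if $\fa=\fg\oplus\fa^G$.

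We need two classification theorems. The first is due to Demazure \cite{De2}. The Lie algebra $\widetilde\fg_i$ of vector fields on $G/P_i$ equals $\fg$, except in the following cases (in Bourbaki's numbering):
\begin{equation}\label{dem}
(C_n,\ i=1),\qquad(B_n,\ i=n),\qquad(G_2,\ i=1).
\end{equation}
So each $G$ has at most one such index. In these cases $\widetilde\fg_i$ is $\mathfrak{sl}_{2n}$, $\mathfrak{so}_{2n+2}$ and $\mathfrak{so}_7$ respectively, and $G/P_i$ is an irreducible Hermitian symmetric space for it. Moreover $\widetilde\fg_i/\fg$ is a simple $G$--module, and $\langle\theta,\lambda_i\rangle\geq2$.

The second is due to Akhiezer \cite{Ah} (see also \cite{HS}). The affine variety $G/H$ has a smooth equivariant completion $Y_0$ whose boundary is a single orbit of codimension one if and only if $(\fg,\fh)$ is isomorphic to one of the following standard pairs:
\begin{equation}\label{table}
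\begin{array}{l|l}
(\fg,\fh)&Y_0\\ \hline
(\mathfrak{sl}_{m+1},\mathfrak{gl}_m),\ m\geq2&\PP^m\times\PP^m\\
(\mathfrak{so}_{m+1},\mathfrak{so}_m),\ m\geq4&\PP^m\text{ or a quadric}\\
(\mathfrak{sp}_{2m},\mathfrak{sp}_2\oplus\mathfrak{sp}_{2m-2}),\ m\geq3&{\rm Gr}(2,2m)\\
(\mathfrak f_4,\mathfrak{so}_9)&\text{the Cayley plane}\\
(\mathfrak g_2,\mathfrak{sl}_3)&\PP^6\text{ or a quadric}\\
(\mathfrak{so}_7,\mathfrak g_2)&\PP^7
\end{array}
\end{equation}
We then call $H$ \emph{exceptional}. For exceptional $H$ the space $G/H$ is spherical of rank one, and up to a scalar its only nontrivial $G$--invariant valuation is the order along the boundary of $Y_0$; see \cite[Section 30]{Ti}.

\section{The boundary of the quotient}

In this section and the next, $E=\pi(D_i\cap X^{ss})$ is an irreducible component of $\partial Y$. We write $\lambda,L,P,Q$ for $\lambda_i,L_i,P_i,Q_i$, and $o$ for the base point of $G/P$.

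\begin{lemma}\label{local}
With this notation, the following hold.
\begin{enumerate}
\item The map $p_i$ descends to a $G$--morphism $p:E\to G/P$ with $p_*\cO_E=\cO_{G/P}$. The fiber $F=p^{-1}(o)$ is irreducible, and $\lambda$ fixes it pointwise.
\item There is $c>0$ such that $\ord_E(f)=-c\langle\nu,\lambda\rangle$ for every $B$--eigenfunction $f\in\C(Y)$ of weight $\nu$.
\item At a general point $y\in F$ the variety $Y$ is smooth, and it has local parameters $t,x_1,\ldots,x_d,w_1,\ldots,w_r$ which are eigenfunctions of $\lambda$, such that
\begin{itemize}
\item $t$ is an equation of $E$ and has weight $-e<0$,
\item $x_j|_E$ is pulled back from $G/P$, and $x_j$ has weight $-m_j$ with $1\leq m_j\leq\langle\theta,\lambda\rangle$,
\item the $w_k$ have weight $0$ and restrict to local parameters on $F$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E=(D_i\cap X^{ss})\git H$, and $p_i$ is $H$--invariant. So $p$ exists, and $E=G\times^PF$. The projective variety $F$ is the image of $p_i^{-1}(o)\cap X^{ss}$, which by (W2) is irreducible and fixed pointwise by $\lambda$. This proves (1).

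In the chart (W1), a $B$--eigenfunction of weight $\nu$ is the product of $\prod_jz_j^{-\langle\nu,\lambda_j\rangle}$ and a rational function on $U^-$. Since $D_i$ dominates $E$, the valuation $\ord_{D_i}$ restricts on $\C(Y)$ to a positive multiple of $\ord_E$. This proves (2).

The points of $E$ where both $Y$ and $E$ are smooth form a dense open $G$--stable set. So this set contains a general $y\in F$. Take a small $\lambda$--stable affine neighborhood of $y$. By complete reducibility we can choose an eigenfunction $t$ defining $E$ in it. We can also lift to eigenfunctions both a system of local parameters of $F$ and the pullbacks of the root coordinates on the big cell of $G/P$. This gives the $w_k$ and the $x_j$, with the stated weights.

It remains to see that $e>0$. As $y$ is general, $y=\pi(u,z,u')$ with $u\in U\cap L$, $z_i=0$, and $z_j\neq0$ for $j\neq i$. Replacing $z_i$ by $1$ gives a point $y'\in G/H$ with $\lim_{s\to0}\lambda(s)y'=y$. Then $t(y')\neq0$, while $t(\lambda(s)y')=s^et(y')$ tends to $0$. Hence $e>0$.
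\end{proof}

\begin{proposition}\label{irred}
Assume that $\partial Y=E$ is irreducible and that $H$ is not exceptional. Then $H$ is conjugate to $L$, and $p$ extends to a $G$--morphism $\psi:Y\to G/P$ such that $\psi^{-1}(o)\setminus F\simeq P/L$.
\end{proposition}

\begin{proof}
If $F$ were a point, then $Y$ would consist of two orbits, of codimensions $0$ and $1$. Being normal, it would be smooth, and $H$ would be exceptional. So $\dim F\geq1$. As $\dim G/P\geq2$, we get $\dim Y\geq4$.

Put $\Omega=q_i(D_i\cap X^{ss})$, an open $H$--stable subset of $Q\backslash G$. Each fiber of $q_i$ meets $O_i$ in a single $G\times1$--orbit, which is dense in that fiber. Therefore
$$O_i\cap X^{ss}=O_i\cap q_i^{-1}(\Omega).$$
We claim that the complement of $\Omega$ contains a divisor.

We use cohomology with rational coefficients. Since $G/H$ is smooth and affine of dimension at least four, the Andreotti--Frankel theorem \cite{AF} and Poincar\'e duality give $H^3(Y,E)=H^3_c(G/H)=0$. Hence $H^2(Y)\to H^2(E)$ is surjective. Take any $V$ as in (W4), and let $a$ and $b$ be the hyperplane classes of $G/P$ and $Q\backslash G$. Consider the image of
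$$H^2(X^{ss})\longrightarrow H^2(O_i\cap X^{ss}).$$
It contains $p_i^*a$, because $p^*a$ extends to $Y$. It contains $p_i^*a+q_i^*b$, by (W4). On the other hand $H^2(G)=0$, so $H^2(X^{ss})$ is spanned by the classes of the $D_j$. Only $D_i$ meets $O_i$, so the image has dimension at most one. Thus $p_i^*a$ and $q_i^*b$ are linearly dependent on $O_i\cap X^{ss}$. They are independent on $O_i$, by the Leray spectral sequence, because the fiber $L^{\rm ad}$ is connected and has $H^1=0$. Removing a closed subset of codimension at least two from a smooth variety does not change $H^2$. So $O_i\setminus X^{ss}$ contains a divisor, and the claim follows.

Let $\Delta$ be the union of all prime divisors in the complement of $\Omega$. It is $H$--stable, and it is ample because $Q$ is maximal. Now take $V=H^0(Q\backslash G,\cO(\Delta))$, and let $v\in V$ be an equation of $\Delta$. The point $[v]\in\PP(V)$ is fixed by $H$. The set
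$$\{x\in X^{ss}\mid\rho_V(x)v=0\}$$
is closed and $H$--stable. It misses $G$, and by (W4) it misses $D_i\cap X^{ss}$. Since $\pi$ separates disjoint closed $H$--stable sets, its image misses both $G/H$ and $E$. So it is empty. Consequently $x\mapsto[\rho_V(x)v]$ descends to a $G$--morphism $\psi:Y\to\PP(V)$, and $\psi|_E=p$.

Suppose that $[v]\notin G/P$. Then $\psi^{-1}(G/P)=E$, so the map from the affine variety $G/H$ to $\PP(V)\setminus(G/P)$ is proper, hence finite. The Stein factorization of $\psi$ then embeds $G/H$ in a normal projective variety, with a complement that is finite over $G/P$. This complement has codimension $1+\dim F\geq2$, which forces all regular functions on $G/H$ to be constant. This is absurd. Hence $\psi(Y)=G/P$.

Put $M=\psi^{-1}(o)$, so that $Y=G\times^PM$ and $M$ is a normal projective variety. We have $M\setminus F=P/H'$ for a conjugate $H'$ of $H$. As $H'$ is reductive, we may assume that $H'\subset L$. The fixed locus of $\lambda$ in $P/H'\simeq R_u(P)\times L/H'$ is either empty or $L/H'$, because $\lambda$ is central in $L$. Now $\lambda$ acts nontrivially on $M$. Its weights on a linearized ample line bundle differ at the two ends of a nontrivial orbit, so $M^\lambda$ is disconnected. It follows that $F$ and $L/H'$ are the two connected components of $M^\lambda$. So the connected affine variety $L/H'$ is projective, and $H'=L$.
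\end{proof}

\section{Vector fields on the quotient}

Let $\fa_E\subset\fa$ be the subalgebra of vector fields tangent to $E$, that is, preserving its ideal sheaf. This condition can be tested at the generic point of $E$. The subalgebra $\fa_E$ is a $G$--submodule containing $\fg\oplus\fa^G$. The first lemma is modeled on Demazure's description of the roots of a toric variety \cite{De1}; compare \cite{BB}.

\begin{lemma}\label{tangent}
If $\partial Y$ is reducible, then $\fa_E=\fa$.
\end{lemma}

\begin{proof}
Let $E'\neq E$ be another component. Suppose that $\ord_E=c'\ord_{E'}$ on all $B$--eigenfunctions in $\C(Y)$, for some $c'\in\Q$. Then $c'>0$, by \eqref{pos} and Lemma \ref{local}(2). For each $k$, the submodules $\{\ord_E\geq k\}$ and $\{c'\ord_{E'}\geq k\}$ of $\C[G/H]$ have the same $B$--eigenvectors, so they coincide. The two valuations are then proportional on $\C(Y)$, which contradicts $E\neq E'$. Hence there is a $B$--eigenfunction $f$ with $\ord_{E'}(f)=0$ and $m:=\ord_E(f)\neq0$.

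It suffices to show that each $B$--eigenvector $\xi\in\fa$ of weight $\nu\neq0$ lies in $\fa_E$. The function $\xi(f)/f$ is regular along $E'$. If it were nonzero, it would be an eigenfunction of the dominant weight $\nu$, and so it would have a pole along $E'$ by \eqref{pos} and Lemma \ref{local}(2). Thus $\xi(f)=0$. Write $f=ut^m$ with $u$ a unit along $E$. Then $m\,\xi(t)/t=-\xi(u)/u$ is regular along $E$, so $\xi\in\fa_E$.
\end{proof}

An element of $\fa_E$ induces a derivation of $\cO_E$, and therefore of $p_*\cO_E=\cO_{G/P}$. (This is the infinitesimal form of Blanchard's lemma.) We obtain a homomorphism of $G$--modules
$$\tau\,:\,\fa_E\longrightarrow\widetilde\fg_i$$
which is the identity on $\fg$.

\begin{proposition}\label{kernel}
The kernel of $\tau$ is $\fa^G$.
\end{proposition}

\begin{proof}
There are no nonzero invariant vector fields on $G/P$, so $\fa^G\subset\ker\tau$. Suppose that the inclusion is strict. Then $\ker\tau$ contains a $B$--eigenvector $\xi\neq 0$ of weight $\nu\neq0$. Put $k=\langle\nu,\lambda\rangle>0$.

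Use the parameters of Lemma \ref{local}(3). All monomials in them have $\lambda$--weight at most $0$, so an eigenfunction of positive weight which is regular at $y$ is zero. This applies to $\xi(t)/t$ and to the $\xi(w_l)$, all of which have weight $k$. The functions $\xi(x_j)$ vanish on $E$, because $\tau(\xi)=0$. Hence
\begin{equation}\label{xi}
\xi\,=\,t\sum_ja_j\frac{\partial}{\partial x_j},
\end{equation}
where $a_j$ is regular at $y$ and has weight $k-m_j+e$. Some $a_j$ is nonzero, and therefore
\begin{equation}\label{small}
\langle\nu,\lambda\rangle\,\leq\,m_j-e\,<\,\langle\theta,\lambda\rangle.
\end{equation}

First assume that $G$ is simply laced. As $G$ is adjoint, the simple module generated by $\xi$ has $0$ as a weight. Being nontrivial, it also has a root as a weight, and hence it has the weight $\theta$. This contradicts \eqref{small}.

Now assume that $G$ is not simply laced. Then all $G$--modules are self-dual. Put $R=\C[G/H]$ and $R_l=\{f\in R\mid\ord_E(f)\geq-l\}$. By Lemma \ref{local}(2), each $R_l$ is a sum of isotypic components of $R$, and $R_{-1}=0$. By \eqref{xi},
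$$\xi(R_l)\subset R_{l-1}\quad\text{for all } l.$$
Let $\int:R\to\C$ be the $G$--invariant projection. The bilinear form $\int fg$ is nondegenerate, since its radical is a proper $G$--stable ideal of $R$. By self-duality, distinct isotypic components are orthogonal. So the form is nondegenerate on each $R_l$.

We claim that $\xi$ is skew for this form. The group $H$ acts orthogonally on $\fg/\fh$, so the square of the canonical bundle of $G/H$ has an invariant trivialization $\omega$. Define the divergence of a vector field $\eta$ on $G/H$ by ${\rm Lie}_\eta\,\omega=2\dv(\eta)\,\omega$. Writing $\eta=\sum f_j\eta_j$ with $f_j\in R$ and $\eta_j\in\fg$, we get $\int\dv(\eta)=\sum\int\eta_j(f_j)=0$. The derivation $\xi$ of $R$ is locally nilpotent, so it generates an action of the additive group. This action fixes $\omega$, because units on the affine line are constant. Hence $\dv(\xi)=0$, and $\int\xi(f)=\int\dv(f\xi)=0$ for all $f\in R$. This proves the claim.

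Let $f$ belong to an isotypic component that lies in $R_l$ but not in $R_{l-1}$. Then $f$ is orthogonal to $R_{l-1}$. For every $g\in R_{l-1}$ we have
$$\int\xi(f)\,g\,=\,-\int f\,\xi(g)\,=\,0.$$
As $\xi(f)\in R_{l-1}$, it follows that $\xi(f)=0$. Thus $\xi=0$, a contradiction.
\end{proof}

\begin{proposition}\label{levi}
If $\partial Y$ is irreducible and $H$ is not exceptional, then $\fa=\fg$.
\end{proposition}

\begin{proof}
Let $\psi$ be as in Proposition \ref{irred}, and put $M=\psi^{-1}(o)=(P/L)\sqcup F$. As $\psi_*\cO_Y=\cO_{G/P}$, we have a homomorphism $\psi_*:\fa\to\widetilde\fg_i$. A vector field whose image vanishes at $o$ restricts to a vector field on $M$.

The algebra $\C[P/L]=\C[R_u(P)]$ is a polynomial ring in $T$--eigenfunctions $u_\beta$ of weight $\beta$, where $\beta$ runs over the roots with $\langle\beta,\lambda\rangle>0$. Let $\Phi$ be the set of roots with $\langle\beta,\lambda\rangle=1$. The $u_\beta$ with $\beta\in\Phi$ span the space of functions of $\lambda$--weight one, and this is a simple $L$--module. For each $j$, the sum of the simple roots on the path from $\alpha_i$ to $\alpha_j$ in the Dynkin diagram belongs to $\Phi$. So $|\Phi|\geq n\geq 2$.

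The functions $t,w_1,\ldots,w_r$ are local parameters on $M$ at a general point of $F$. An eigenfunction of $\lambda$ in $\C(M)$ which is a unit along $F$ has weight $0$, so all weights in $\C(M)$ are multiples of $e$. Hence $e=1$. A nonzero vector field on $M$ of $\lambda$--weight $k$ therefore has the expansion
\begin{equation}\label{exp}
t^{-k}\Big(a(w)\,t\frac{\partial}{\partial t}+\sum_jb_j(w)\frac{\partial}{\partial w_j}\Big),
\end{equation}
where $k\leq1$, and where all $b_j$ vanish if $k=1$.

\emph{The map $\psi_*$ is injective.} Suppose that its kernel contains a simple submodule $V$, with highest weight vector $\xi$ of weight $\nu$. We have $\nu\neq0$, since $\fa^G=(\fg/{\rm Lie}\,L)^L=0$. The restriction $\xi|_M$ is nonzero, because $\xi$ is $U$--invariant and $U\cdot M$ is dense in $Y$. Let $\epsilon=-t\,\partial/\partial t$ be the vector field on $M$ defined by $\lambda$; it satisfies $\epsilon(u_\beta)=u_\beta$ for $\beta\in\Phi$. By \eqref{pos} and \eqref{exp}, we have $\langle\nu,\lambda\rangle=1$ and $\xi|_M=f\epsilon$ for a rational function $f$ of weight $\nu$. The products $fu_\beta=\xi(u_\beta)$, $\beta\in\Phi$, are polynomials, and $|\Phi|\geq2$. So $f$ is a polynomial of $\lambda$--weight one, and $\nu\in\Phi$.

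The restriction $V|_M$ is a $P$--module. So it contains $u_\beta\epsilon$ for all $\beta\in\Phi$. Let $e_{-\beta}\in{\rm Lie}\,P$ be the root vector normalized by $e_{-\beta}(u_\gamma)=\delta_{\beta\gamma}$ for $\gamma\in\Phi$. Then $V|_M$ contains the $T$--invariant fields $[e_{-\beta},u_\beta\epsilon]$, and
$$[e_{-\beta},u_\beta\epsilon](u_\gamma)\,=\,(1+\delta_{\beta\gamma})\,u_\gamma\qquad(\beta,\gamma\in\Phi).$$
The matrix $(1+\delta_{\beta\gamma})$ is invertible, so these fields are linearly independent. Thus
$$\dim V^T\,\geq\,|\Phi|\,\geq\,n.$$
But $\nu$ is a dominant root, so $\dim V^T$ is the number of simple roots having the same length as $\nu$ if $\nu\neq\theta$, and it is $n$ if $\nu=\theta$. In the first case there are two root lengths, and this number is less than $n$. Hence $\nu=\theta$ and $|\Phi|=n$. So $\theta$ is the sum of the simple roots on a path starting at $\alpha_i$. This means that $G$ has type $A_n$ and $i\in\{1,n\}$. Then $H$, which is conjugate to $L$, is exceptional, contrary to the assumption.

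\emph{The image of $\psi_*$ is $\fg$.} Otherwise we are in one of the cases \eqref{dem}, and $\psi_*$ identifies $\fa$ with $\widetilde\fg_i$. Let $\widetilde{\mathfrak p}\subset\widetilde\fg_i$ be the parabolic subalgebra of fields vanishing at $o$, and let $\widetilde{\mathfrak n}$ be its nilradical. As $G/P$ is Hermitian symmetric, $\widetilde{\mathfrak n}$ is the kernel of the action of $\widetilde{\mathfrak p}$ on the tangent space at $o$, and it is a simple $\widetilde{\mathfrak p}$--module dual to this tangent space. So the $\lambda$--weights of $\widetilde{\mathfrak n}$ are negative, and they include $-1$ and $-\langle\theta,\lambda\rangle\leq-2$.

The root space of $-\theta$ in $\fg$ acts trivially on $\fg/{\rm Lie}\,P$, so it lies in $\widetilde{\mathfrak n}$. It acts nontrivially on $P/L$. By simplicity, $\widetilde{\mathfrak n}$ acts faithfully on $M$. By \eqref{exp}, the divisor $F$ is a component of the common zero locus of $\widetilde{\mathfrak n}$. Since $\widetilde{\mathfrak n}$ is an ideal, $\widetilde{\mathfrak p}$ is tangent to $F$. Consider the elements of $\widetilde{\mathfrak n}$ which, near a general point of $F$, are $t^2$ times a field tangent to $F$. They form a $\widetilde{\mathfrak p}$--submodule. By \eqref{exp} this submodule is the sum of the weight spaces of weight at most $-2$, so it is nonzero and proper. This contradiction completes the proof.
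\end{proof}

\section{Automorphism group of $\overline G^{ss}_H(\cL)\git H$}

\begin{theorem}\label{thm1}
Let $G$ be simple of adjoint type and rank at least two, and let $H\subsetneq G$ be a reductive subgroup. Let $\cL$ be any $H$--linearized ample line bundle on $\overline G$ that has a stable point, and put $Y=\overline G^{ss}_H(\cL)\git H$.
\begin{enumerate}
\item If $H$ is not exceptional, then $\Aut^0(Y)=G\times(N_G(H)/H)^0$.
\item If $H$ is exceptional, then $Y$ is the flag variety $Y_0$ in \eqref{table}, and the inclusion \eqref{incl} is strict.
\item The group $\Pic(Y)$ is free of finite rank. If $X^{ss}=X^s$, this rank is the number of components of $\partial Y$ plus the rank of the character group of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\partial Y$ is irreducible, then (1) follows from Proposition \ref{levi}. If it is reducible, then its components come from at least two indices $i$. So we can choose a component $E$ whose index is not in \eqref{dem}. Then $\widetilde\fg_i=\fg$, and Lemma \ref{tangent} and Proposition \ref{kernel} give $\fa=\fa_E=\fg\oplus\fa^G$. This proves (1).

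Let $H$ be exceptional. A component of $\partial Y$ defines the same valuation as the boundary of $Y_0$. So the equivariant birational map $Y_0\dashrightarrow Y$ is a local isomorphism at a general point of that boundary, and hence everywhere. As $Y_0$ is complete, $Y=Y_0$. The group $\Aut^0(Y_0)$ is transitive on $Y_0$, whereas the left side of \eqref{incl} preserves $G/H$. This proves (2).

A projective resolution $\widetilde Y$ of $Y$ is unirational, hence simply connected \cite{Ser}. Therefore $\Pic(Y)\subset\Pic(\widetilde Y)\subset H^2(\widetilde Y,\mathbb Z)$ is free of finite rank. If $X^{ss}=X^s$, then $Y$ has finite quotient singularities, so $\Pic(Y)$ has finite index in the class group. The rank is then found as in \cite{BKN}. The units on $G/H$ are constant, so the boundary components are independent in the class group. The quotient by them is $\Pic(G/H)$, which is the character group of the inverse image of $H$ in the universal cover of $G$ \cite{KKV}. This proves (3).
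\end{proof}

Let $X^\pi\supset X^{ss}$ be the domain of definition of the rational map $\pi:X\dashrightarrow Y$. This map is given by a linear system with base locus $X\setminus X^{ss}$, and $X$ is smooth. Hence
\begin{equation}\label{dom}
X^\pi=X^{ss}\quad\text{if every $D_i$ meets $X^{ss}$.}
\end{equation}
Note also that an isomorphism of adjoint groups extends to their wonderful compactifications.

\begin{theorem}\label{thm2}
Let $Y$ and $Y'$ be the quotients associated to $(G,H,\cL)$ and $(G',H',\cL')$ as in Theorem \ref{thm1}, where $H$ and $H'$ are neither trivial nor exceptional.
\begin{enumerate}
\item The isomorphisms $Y\to Y'$ are exactly the extensions of the maps $xH\mapsto g\,\sigma(x)H'$, where $g\in G'$, and $\sigma:G\to G'$ is an isomorphism with $\sigma(H)=H'$ and $\sigma(X^\pi)=(X')^{\pi'}$.
\item Let $\Gamma\subset\Aut(G)$ be the subgroup preserving $H$ and $X^\pi$. Then
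$$\Aut(Y)\,=\,(G\rtimes\Gamma)/H,$$
where $H$ is embedded by $h\mapsto(h,{\rm Int}(h^{-1}))$.
\item If $\cL$ is untwisted, then $\Aut(Y)$ is an extension of a subgroup of $\Out(G)$ by $G\times N_G(H)/H$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $H$ is not normal in $G$, we have $\dim\fa^G<\dim\fg$. By Theorem \ref{thm1}, $\fg$ is thus the unique simple ideal of largest dimension in $\fa$. The same holds for $Y'$. So conjugation by an isomorphism $\phi:Y\to Y'$ carries $G$ onto $G'$, and $\phi$ carries $G/H$ onto $G'/H'$. After composing with an element of $G'$, we may assume that $\phi$ preserves the base points. Then $\sigma(x)=\phi x\phi^{-1}$ satisfies $\sigma(H)=H'$ and $\phi\circ\pi=\pi'\circ\sigma$. Hence $\sigma(X^\pi)=(X')^{\pi'}$.

Conversely, let $\sigma$ be as in (1). Then $\pi'\circ\sigma$ is an $H$--invariant morphism on $X^{ss}$, so it descends to a morphism $Y\to Y'$. The same argument for $\sigma^{-1}$ gives its inverse. This proves (1).

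The map $xH\mapsto g\,\sigma(x)H$ is the identity if and only if $g\in H$ and $\sigma={\rm Int}(g^{-1})$. This gives (2). If $\cL$ is untwisted, then $N_G(H)$ preserves $X^{ss}$ and acts on $Y$. So the inner automorphisms in $\Gamma$ are exactly those given by $N_G(H)$, and (3) follows.
\end{proof}

\section{The quotient by a maximal torus}

Now let $H=T$. For a regular dominant weight $\chi$, write $X^{ss}(\chi)$ and $Y_\chi$ for the semistable locus and the quotient defined by the untwisted $\cL_\chi$. Put
$$\Xi=\{w(\lambda_i)\mid w\in W,\ 1\leq i\leq n\},\qquad\Xi_\chi=\{\zeta\in\Xi\mid\langle\chi,\zeta\rangle=0\}.$$
Write $\chi\sim\chi'$ if $\langle\chi,\zeta\rangle$ and $\langle\chi',\zeta\rangle$ have the same sign ($+$, $-$ or $0$) for every $\zeta\in\Xi$. This says that $\chi$ and $\chi'$ lie in the same face of the arrangement of hyperplanes $\zeta^\perp$. We regard $\Out(G)$ as the group of automorphisms preserving a pinning, and set
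$$\Out(G)_\chi=\{\sigma\in\Out(G)\mid\sigma(\chi)\sim\chi\}.$$

The fixed points of $T$ in $B\backslash G$ can be labeled $b_w$, $w\in W$, in such a way that $1\times T$ acts on $\cL_\chi$ along $G/B^-\times\{b_w\}$ with weight $w(\chi)$, for all $\chi$. Let $\eta$ be a one-parameter subgroup of $T$, with centralizer $G_\eta$ and stabilizer $W_\eta\subset W$. The components of $Z^\eta$ are the varieties
$$Z(w,\eta)=G/B^-\times b_wG_\eta.$$
Such a component meets $X^{ss}(\chi)$ if and only if $0$ is in the convex hull of $W_\eta w(\chi)$. By averaging over $W_\eta$, this holds if and only if $w(\chi)$ is orthogonal to all $W_\eta$--invariant one-parameter subgroups. The space of these is spanned by elements of $\Xi$, and it is a line if $\eta\in\Xi$. Thus
\begin{equation}\label{wall}
Z(w,\eta)\cap X^{ss}(\chi)\neq\emptyset\iff\langle w(\chi),\zeta\rangle=0\ \text{ for all }\zeta\in\Xi^{W_\eta}.
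\end{equation}

\begin{lemma}\label{chambers}
Let $\chi$ and $\chi'$ be regular dominant weights.
\begin{enumerate}
\item Every nonempty closed $G\times T$--stable subset of $X^{ss}(\chi)$ meets $Z$. In particular, every $D_i$ meets $X^{ss}(\chi)$.
\item If a positive power of $\cL_{\chi'}$ descends to an ample line bundle on $Y_\chi$, then $X^{ss}(\chi')=X^{ss}(\chi)$.
\item We have $X^{ss}(\chi')=X^{ss}(\chi)$ if and only if $\chi'\sim\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we use an argument from \cite[Proposition 3.3]{BKN}. The image of such a subset $C$ is closed and $G$--stable, so it contains a $B$--fixed point. The unique closed $T$--orbit over this point lies in $C$ and is stable under $U\times1$. A morphism from $U$ to a torus is constant, so $U\times1$ fixes this orbit pointwise. By (W2), the orbit lies in $Z$.

By (1), the complement of $X^{ss}(\chi)$ has codimension at least two. So in (2) the invariant sections on $X$ of sufficiently divisible powers of $\cL_{\chi'}$ are the sections of the descended bundles on $Y_\chi$. Hence $\chi$ and $\chi'$ define the same rational map $\pi$, and (2) follows from \eqref{dom}.

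For a point of $Z$ and a closed Weyl chamber, there is $w\in W$ such that Mumford's numerical function equals, up to a fixed sign, $\langle w(\chi),\eta\rangle$ for all $\chi$ and all $\eta$ in the chamber \cite[Lemma 5.1]{Ses}. Each chamber is spanned by elements of $\Xi$. So if $\chi\sim\chi'$, then the two semistable loci agree on $Z$. Applying (1) to $X^{ss}(\chi)\setminus X^{ss}(\chi')$, and then exchanging $\chi$ and $\chi'$, we see that they agree on $X$.

Conversely, suppose that the two loci are equal. Then powers of both line bundles descend to ample line bundles on $Y_\chi$. By (2), the semistable locus is the same for all rational points $\chi''$ of the segment from $\chi$ to $\chi'$. By \eqref{wall}, the semistable locus determines $\Xi_{\chi''}$. So no sign changes along the segment, and $\chi\sim\chi'$.
\end{proof}

\begin{theorem}\label{thm3}
Let $G$ be simple of adjoint type and rank $n\geq2$, and let $\chi,\chi'$ be any regular dominant weights. Then
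\begin{enumerate}
\item $\Aut(Y_\chi)=(G\times W)\rtimes\Out(G)_\chi$,
\item $Y_\chi\simeq Y_{\chi'}$ if and only if $\sigma(\chi)\sim\chi'$ for some $\sigma\in\Out(G)$, and
\item $\Pic(Y_\chi)$ is free, of rank $2n$ if $\Xi_\chi=\emptyset$, and of rank $n-\dim{\rm span}(\Xi_\chi)$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
The subgroup $T$ is not exceptional. The automorphisms of $G$ preserving $T$ form the group $N_G(T)\rtimes\Out(G)$. The first factor preserves $X^{ss}(\chi)$, and $\sigma\in\Out(G)$ carries it to $X^{ss}(\sigma(\chi))$. So (1) and (2) follow from Theorem \ref{thm2}, \eqref{dom} and Lemma \ref{chambers}.

The group $\Pic(Y_\chi)$ is free by Theorem \ref{thm1}(3). As the unstable locus has codimension at least two, the rational classes of $T$--linearized line bundles on $X^{ss}(\chi)$ form a space of dimension $2n$. Its elements are the pairs $(\nu,\mu)$ of rational weights, standing for $\cL_\nu$ twisted by $\mu$. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, such a class lies in $\Pic(Y_\chi)\otimes\Q$ if and only if every one-parameter subgroup $\eta$ of $T$ has weight zero on it at all semistable points of $X^\eta$.

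This weight is constant on each connected component of $X^\eta$. By Lemma \ref{chambers}(1), it is therefore enough to test it on those $Z(w,\eta)$ that meet $X^{ss}(\chi)$. There it equals $\langle w(\nu)+\mu,\eta\rangle$. By \eqref{wall}, the conditions amount to
$$\langle\nu,\zeta\rangle+\langle\mu,w(\zeta)\rangle=0\qquad\text{for all }\zeta\in\Xi_\chi,\ w\in W.$$
If $\Xi_\chi=\emptyset$, there is no condition. Otherwise, averaging over $W$ gives $\langle\nu,\zeta\rangle=0$ for all $\zeta\in\Xi_\chi$, and what remains is the condition $\mu=0$. This proves (3).
\end{proof}

\begin{corollary}\label{cor}
Let $G={\rm PSL}(n+1,\C)$ with $n\geq2$, and suppose that $\Xi_\chi=\emptyset$, as is the case for the weights chosen in \cite{BKN}. Then
$$\Aut(Y_\chi)={\rm PSL}(n+1,\C)\times S_{n+1}.$$
\end{corollary}

\begin{proof}
The nontrivial element of $\Out(G)$ acts on weights as $-w_0$, where $w_0$ is the longest element of $W$. The one-parameter subgroup $\zeta_0(s)={\rm diag}(s,1,\ldots,1,s)$ lies in $\Xi$ and is fixed by $w_0$. So $\langle-w_0(\chi),\zeta_0\rangle=-\langle\chi,\zeta_0\rangle\neq0$, and $\Out(G)_\chi$ is trivial.
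\end{proof}

\begin{remark}
In \cite[Remark 4.3]{BKN} the smooth quotients constructed there are said to be Fano. Lemma \ref{chambers} shows that they are not. As $T$ acts freely on the semistable locus, the anticanonical bundle of $Y_\chi$ pulls back to that of $X$. This is the untwisted $\cL_\kappa$, where $\kappa$ is the sum of the positive roots plus the sum of the simple roots \cite[Section 6.1]{BK}. If $Y_\chi$ were Fano, we would have $\kappa\sim\chi$. But $\kappa=-w_0(\kappa)$, so $\zeta_0\in\Xi_\kappa$, while $\Xi_\chi=\emptyset$. This does not affect \cite[Theorem 4.1]{BKN}.
\end{remark}

\begin{remark}
The group $G={\rm PSL}(2,\C)$ can be treated directly, since $X=\PP^3$. The quotients by $T$ and by $N_G(T)$ are $\PP^1\times\PP^1$ and $\PP^2$. A finite subgroup $H$ acts freely in codimension one, so
$$\fa=\mathfrak{sl}_4^H=\fg\oplus\fg^H\oplus(\fg\otimes\fg^H).$$
Hence in rank one \eqref{incl} is an equality exactly when $H$ is finite and not cyclic.
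\end{remark}

\begin{remark}
For semisimple groups there are further exceptions. Let $G'\subsetneq G''$ be simple adjoint groups, and let $H\simeq G'$ be embedded diagonally in $G=G''\times G'$. Then $G/H\simeq G''$. Take the untwisted polarization given by $(\chi'',m\chi')$, with $\chi''$ and $\chi'$ regular dominant in the root lattices. For $m\gg0$ the second factor imposes no condition on the invariant sections, so $Y=\overline{G''}$. The group $G''\times G''$ acts on $Y$, and it is larger than $G\times(N_G(H)/H)^0$.
\end{remark}

\begin{thebibliography}{MFK}

\bibitem[Ah]{Ah} D. N. Akhiezer, Equivariant completions of homogeneous algebraic varieties by homogeneous divisors, \emph{Ann. Global Anal. Geom.} \textbf{1} (1983), 49--78.

\bibitem[AF]{AF} A. Andreotti and T. Frankel, The Lefschetz theorem on hyperplane sections, \emph{Ann. of Math.} \textbf{69} (1959), 713--717.

\bibitem[BB]{BB} F. Bien and M. Brion, Automorphisms and local rigidity of regular varieties, \emph{Compositio Math.} \textbf{104} (1996), 1--26.

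\bibitem[BKN]{BKN} I. Biswas, S. S. Kannan and D. S. Nagaraj, On a smooth compactification of ${\rm PSL}(n,\C)/T$, \emph{Kyoto J. Math.} \textbf{56} (2016), 165--175; arXiv:1501.04031.

\bibitem[Br]{Br} M. Brion, The total coordinate ring of a wonderful variety, \emph{J. Algebra} \textbf{313} (2007), 61--99.

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[DP]{DP} C. De Concini and C. Procesi, Complete symmetric varieties, in \emph{Invariant theory}, Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem[De1]{De1} M. Demazure, Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{3} (1970), 507--588.

\bibitem[De2]{De2} M. Demazure, Automorphismes et d\'eformations des vari\'et\'es de Borel, \emph{Invent. Math.} \textbf{39} (1977), 179--186.

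\bibitem[DN]{DN} J.-M. Drezet and M. S. Narasimhan, Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques, \emph{Invent. Math.} \textbf{97} (1989), 53--94.

\bibitem[HS]{HS} A. Huckleberry and D. Snow, Almost-homogeneous K\"ahler manifolds with hypersurface orbits, \emph{Osaka J. Math.} \textbf{19} (1982), 763--786.

\bibitem[Ka]{Ka} S. S. Kannan, Remarks on the wonderful compactification of semisimple algebraic groups, \emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{109} (1999), 241--256.

\bibitem[KKV]{KKV} F. Knop, H. Kraft and T. Vust, The Picard group of a $G$--variety, in \emph{Algebraische Transformationsgruppen und Invariantentheorie}, DMV Sem. 13, Birkh\"auser, 1989, 77--87.

\bibitem[MO]{MO} H. Matsumura and F. Oort, Representability of group functors, and automorphisms of algebraic schemes, \emph{Invent. Math.} \textbf{4} (1967), 1--25.

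\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Pe]{Pe} G. Pezzini, Automorphisms of wonderful varieties, \emph{Transform. Groups} \textbf{14} (2009), 677--694; arXiv:0802.4431.

\bibitem[Re]{Re} N. Ressayre, Quotients of group completions by spherical subgroups, \emph{J. Algebra} \textbf{265} (2003), 1--44.

\bibitem[Ser]{Ser} J.-P. Serre, On the fundamental group of a unirational variety, \emph{J. London Math. Soc.} \textbf{34} (1959), 481--484.

\bibitem[Ses]{Ses} C. S. Seshadri, Quotient spaces modulo reductive algebraic groups, \emph{Ann. of Math.} \textbf{95} (1972), 511--556.

\bibitem[Ti]{Ti} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
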